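# The Closed and Open Unbalanced Dicke Ring: Exact Critical Exponents and Flux Locking for Any Number of Sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the open unbalanced Dicke trimer found two photon-fluctuation exponents, 2 and 1, and a Hopf bifurcation in the presence of a synthetic flux. We derive both observations and extend them to rings of any size $N$. Let $k$ be the critical momentum and $q$ the order of the group generated by $e^{ik}$ and $-1$. For $q\ge6$ the exponents are $q/2-1$ and $1$, and we obtain their amplitudes. An odd antiferromagnetic ring with weak loss has exponent $N-1$. Stronger loss can select any momentum, so even rings are also anomalous. The main step is a proof that an anisotropy coefficient of order $q-1$ is positive under an explicit condition, and generically nonzero otherwise. With flux, we find the Hopf threshold in closed form and prove that the bifurcation is supercritical. Static order survives only for fluxes below a constant times $(g-g_c)^{q/2-1}$. For the closed ring we prove the conjectured gap exponent $(N-1)/2$, and obtain $q/4$ with flux.

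## I. Introduction

At the superradiant transition of a single Dicke model, photon fluctuations diverge with exponent $1/2$ without loss and with exponent $1$ with loss [1]. Rings of Dicke models behave differently. Zhao and Hwang found a second soft mode in closed rings with an odd number $N$ of sites. Their numerics for $N\le7$ suggested the gap exponent $(N-1)/2$ [2]. With flux they obtained $N/2$ for $N=3,5$ [3]. A six-site Rabi ring was found to share the exponents of the triangle [4]. Recently, Lee and Hwang used Landau theory to identify the soft mode of long chains as an emergent Goldstone mode [5].

Less is known with cavity loss. Loss can favor order at finite momentum [6], and small open rings are multistable [7]. Zhang, Liang, Lambert and Cirio [8] studied the open unbalanced trimer. They found numerically that the two scalings survive with exponents 2 and 1, and that a small flux turns the instability into a Hopf bifurcation. They also found a "mixed" state with one dark cavity. Ni *et al.* reported the same two exponents, again numerically, for the open Rabi trimer [9]. We know of no derivation of these exponents, or of their values for general open rings.

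The symmetry mechanism is standard. In a bifurcation with $q$-fold symmetry, the phase of the order parameter $z$ is first pinned by a term $\bar z^{q-1}$ [10]. This is the dangerously irrelevant anisotropy of clock models [11]. Symmetry gives only a bound on the exponent, however, because the coefficient of this term could vanish. That coefficient collects contributions from all lower harmonics, and in the open unbalanced ring it takes both signs.

Here we compute the coefficient for every $N$ and control its sign. With $\delta=g^2/g_c^2-1$, the results are as follows.

| Setting | Behavior for small $\delta>0$ |
|---|---|
| Closed, no flux, odd $N$ | gaps $\delta^{(N-1)/2}$ and $\delta^{1/2}$ |
| Closed, with flux | gap $\delta^{q/4}$ |
| Open, no flux | rates $\delta^{q/2-1}$ and $\delta$, with photon fluctuations inverse to them |
| Open, fixed flux | stable traveling wave |
| Open, small flux | static order only for $\lvert\varphi\rvert\le\varphi_c\propto\delta^{q/2-1}$ |

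Section II introduces the model and the anisotropy coefficient. Sections III and IV treat lossless and lossy cavities, and Sec. V concludes. The proofs are in the appendices.

## II. Models and Methods

### A. The closed and open Dicke ring

We take the model of Ref. [8] on a ring of $N\ge3$ sites:

$$
H=\sum_n\Big[\omega_0a_n^\dagger a_n+\omega_aJ_n^z+\frac{2\lambda}{\sqrt{N_a}}\big(\eta_+J_n^x(a_n+a_n^\dagger)+i\eta_-J_n^y(a_n-a_n^\dagger)\big)+J(e^{i\varphi}a_n^\dagger a_{n+1}+\text{H.c.})\Big],
$$

$$
\dot\rho=-i[H,\rho]+\kappa\sum_n\big(2a_n\rho a_n^\dagger-\{a_n^\dagger a_n,\rho\}\big).
$$

Here $\eta_\pm=(1\pm\eta)/2$, and the collective spins have length $N_a/2$. We assume $0<\eta\le1$ and $0<2|J|<\omega_0$. Since $J$ may have either sign, $\varphi=0$ also covers $\varphi=\pi$. The coupling is measured by $G=4\lambda^2/\omega_a=g^2\omega_0$.

### B. Semiclassical dynamics and fluctuations

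As in Ref. [8], the limit $N_a\to\infty$ is taken first. Define

$$
v_n=\frac{4\lambda}{\omega_a\sqrt{N_a}}\big(\mathrm{Re}\langle a_n\rangle,\mathrm{Im}\langle a_n\rangle\big),\qquad s_n=\frac2{N_a}\big(-\langle J_n^x\rangle,\langle J_n^y\rangle\big),
$$

and the matrices $E=\mathrm{diag}(\eta_+,\eta_-)$ and $\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. On the lower Bloch hemisphere the mean-field equations are

$$
\dot v=(K-\kappa)v+\sigma(\Omega v-GEs),\qquad
\dot s_n=\omega_a\sigma\Big(s_n-\sqrt{1-|s_n|^2}\,Ev_n\Big).\tag{1}
$$

The operators $\Omega$ and $K$ multiply a plane wave $e^{ipn}$, $p\in2\pi\mathbb Z/N$, by $\Omega_p$ and $i\varepsilon_p$, where

$$
\Omega_p=\omega_0+2J\cos\varphi\cos p,\qquad \varepsilon_p=2J\sin\varphi\sin p .
$$

Fluctuations around a stable equilibrium with Jacobian $\mathcal J$ are Gaussian. Their symmetrized covariance is

$$
\Sigma=\int_0^\infty e^{\mathcal Jt}\,\mathcal D\,e^{\mathcal J^Tt}\,dt,\tag{2}
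$$

where $\mathcal D$ equals $\kappa$ on the cavity quadratures and zero on the spins. This solves the moment equations used in Ref. [8]. The photon fluctuation of cavity $n$ is $\mathfrak n_n=(\mathrm{tr}\,\Sigma_n-1)/2$, with $\Sigma_n$ its $2\times2$ block.

### C. The anisotropy coefficient

Let $G_c$ be the threshold of the normal state $v=s=0$, and put $\delta=G/G_c-1$. We exclude multicritical points by the following hypothesis.

**(H)** Exactly one pair of momenta $\pm k$, with $k\neq0,\pi$, is critical at $G_c$. For $\kappa>0$ we also require $R(\Omega_k)>0$, with $R$ defined in Eq. (7).

For $k=2\pi j/N$, set

$$
q=\mathrm{lcm}\big(2,\,N/\gcd(j,N)\big).
$$

Except in Theorem 3 we assume $q\ge6$, which removes only $k=\pm\pi/2$.

In the rest of this section, either $\kappa=0$ or $\varphi=0$. Define

$$
L_p=\Omega_p+(\kappa-i\varepsilon_p)\sigma-G_cE^2,\qquad P_p=G_cEL_p^{-1}E\quad(p\ne\pm k).
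$$

Let $v_c$ be the null vector of $L_k$ for which $e=Ev_c$ has unit norm and $e_1>0$. Let $\ell^TL_{-k}=0$, and normalize $\tilde e\propto E\ell$ by $\tilde e\cdot\bar e=1$. Dots denote the bilinear product, without complex conjugation.

For odd $m$ with $3\le m\le q-3$ we have $mk\not\equiv\pm k \pmod{2\pi}$. We can therefore define $w(\xi)=\sum_{m\ \mathrm{odd}}w_m\xi^m$ recursively by

$$
w_1=e,\qquad w_m=P_{mk}F_m,\qquad F_m=[\xi^m]\;w\big[(1-w\cdot w)^{-1/2}-1\big].\tag{3}
$$

Here $[\xi^m]$ extracts a coefficient, so $F_m$ involves only $w_1,\dots,w_{m-2}$. The anisotropy coefficient is

$$
C=\tilde e\cdot F_{q-1}.\tag{4}
$$

For $\kappa>0$ the relevant flow is Eq. (1). For $\kappa=0$ we use, as an auxiliary tool, the gradient flow of the classical energy in Eq. (6). In both cases write $v_n\simeq zv_ce^{ikn}+\text{c.c.}$, with $z=re^{i\theta}$.

**Lemma 1.** *Near threshold the flow has an attracting two-dimensional center manifold, on which*

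$$
\dot r=\gamma_0r\big[\delta-br^2+O(\delta^2+r^4)\big],\qquad
\dot\theta=(-1)^{q/2}\gamma_0r^{q-2}\sin q\theta\,\big[C+O(|\delta|+r^2)\big],\tag{5}
$$

*with $\gamma_0,b>0$.*

**Lemma 2.** *If $\kappa=0$, or if $\varphi=0$ and $\kappa(1-\eta^2)\le2\eta\min_p\Omega_p$, then*

$$
C\ge2^{2-q}\binom{q-2}{q/2-1}(e\cdot e)^{q/2}>0 .
$$

*In the remaining cases with $\varphi=0$, for fixed $N,k,\eta,\kappa,\Omega_k$, the coefficient $C$ vanishes for at most finitely many $J$.*

The proofs are in Appendices B and C. The idea behind Lemma 2 is that a rotation of the amplitude by $i$ removes the alternating signs of the spin nonlinearity. Every step of Eq. (3) then preserves one fixed cone, so no cancellation can occur.

## III. Lossless Cavities

After minimization over the spins, the classical energy is proportional to

$$
\mathcal E(v)=\tfrac12v\cdot(\Omega-\sigma K)v-G\sum_n\sqrt{1+|Ev_n|^2}.\tag{6}
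$$

The threshold $G_c$ is the smallest $G$ for which $(\Omega_p-G\eta_+^2)(\Omega_p-G\eta_-^2)=\varepsilon_p^2$ for some $p$. The excitation energies are the normal-mode frequencies about a minimum of the energy. We write $A\asymp B$ when $A/B$ stays between two positive constants as $\delta\to0^+$.

**Theorem 1.** *Let $\kappa=0$, and assume (H) and $q\ge6$. For small $\delta>0$ there are exactly $q$ classical ground states, all related by symmetry.*

*(a) If $\varphi=0$, $J>0$ and $N$ is odd, exactly two excitation energies vanish at threshold. They satisfy $\epsilon_1\asymp\delta^{(N-1)/2}$ and $\epsilon_2\asymp\delta^{1/2}$.*

*(b) If $\sin\varphi\ne0$, exactly one vanishes, and $\epsilon_1\asymp\delta^{q/4}$.*

The proof is in Appendix D. Part (a) establishes the exponent suggested in Ref. [2] for every odd $N$ and every $\eta\in(0,1]$. Part (b) gives the value $N/2$ of Ref. [3] precisely when $N$ is odd and $\gcd(j,N)=1$. It also explains why a hexagon has the exponent of a triangle [4], since both have $q=6$.

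## IV. Lossy Cavities

### A. Threshold and momentum selection

Define

$$
R(\omega)=\sqrt{\eta^2\omega^2-4\kappa^2\eta_+^2\eta_-^2},\qquad
G_*(\omega)=\frac{2(\omega^2+\kappa^2)}{\omega(\eta_+^2+\eta_-^2)+R(\omega)},\qquad
M(G)=1+\frac{G\eta_+\eta_-}{\omega_a}.\tag{7}
$$

The quantity $G_*(\omega)$ is the known threshold of a single open unbalanced Dicke model [12]. It is the lower root in $G$ of

$$
d(\omega,G)=\kappa^2+(\omega-G\eta_+^2)(\omega-G\eta_-^2).
$$

A mode with imaginary $R(\Omega_p)$ has no threshold. Without arguments, $R$ and $M$ denote $R(\Omega_k)$ and $M(G_*(\Omega_k))$.

**Proposition 1.** *Let $\kappa>0$ and $2|J\sin\varphi|<\omega_a$. The normal state is linearly stable for $0<G<G_c=\min_pG_p$, where*

$$
G_p=G_*(\Omega_p)\Big(1-\frac{\nu_p^2}{\omega_a^2}\Big),\qquad \nu_p=\frac{\varepsilon_p}{M(G_*(\Omega_p))}.\tag{8}
$$

*At $G=G_p$, mode $p$ has the eigenvalue $i\nu_p$.*

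The proof is in Appendix A. For $G>0$, the condition $d<0$ reads

$$
\tfrac12G\eta>\sqrt{\kappa^2+\big(\omega-\tfrac14G(1+\eta^2)\big)^2}.
$$

This defines a convex region. Hence $G_*$ is convex, with its unique minimum at $\omega=\kappa(1+\eta^2)/2\eta$.

At $\varphi=0$, weak loss therefore selects the bottom of the band. Any prescribed $k$ is selected for $\kappa$ near $2\eta\Omega_k/(1+\eta^2)$. This is the selection mechanism of Ref. [6], here for unbalanced coupling.

### B. Case I: $\varphi=0$

In this case $b=3/2$. Define

$$
\gamma_0=\frac{G_cR}{2\kappa M},\qquad \mathcal A=\frac{\eta^2G_c^2}{8\kappa M^2}.
$$

**Theorem 2.** *Let $\kappa>0$ and $\varphi=0$, and assume (H), $q\ge6$ and $C\ne0$. For small $\delta>0$ there are exactly $2q$ nonzero equilibria near the normal state. Of these, $q$ are saddles and $q$ are stable. The stable ones are*

$$
v_n=2\sqrt{2\delta/3}\;v_c\cos(kn+\theta)+O(\delta^{3/2}),\qquad\cos q\theta=-(-1)^{q/2}\,\mathrm{sgn}\,C .
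$$

*Exactly two relaxation rates vanish at threshold. Up to factors $1+O(\delta)$, they are*

$$
\Gamma_r=2\gamma_0\delta,\qquad \Gamma_\theta=q\gamma_0|C|\,(2\delta/3)^{q/2-1}.\tag{9}
$$

*To the same accuracy, the photon fluctuations are*

$$
\mathfrak n_n=\frac{\mathcal A}{N}\times
\begin{cases}
\sin^2(kn+\theta)/\Gamma_\theta,&\sin(kn+\theta)\ne0,\\
1/\Gamma_r,&\sin(kn+\theta)=0.
\end{cases}\tag{10}
$$

*Below threshold, $\mathfrak n_n=\mathcal A/(N\gamma_0|\delta|)+O(1)$.*

The proof is in Appendix E. Lemma 2 gives $C>0$ for every $\kappa$ when $\eta=1$. It also gives $C>0$ for every $\eta$ when the band bottom is critical.

**Odd antiferromagnetic rings.** Let $J>0$, $N$ odd and $\kappa(1+\eta^2)\le2\eta\min_p\Omega_p$. Then $k=\pi-\pi/N$, $q=2N$ and $C>0$. One cavity has exponent $1$, and the other $N-1$ cavities have exponent $N-1$. These are twice the gap exponents of Theorem 1(a).

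**Exponents selected by loss.** For $\eta=1$, varying $\kappa$ alone realizes the exponent $q/2-1$ of every momentum with $q\ge6$. A ring of 15 sites shows the values 2, 4 and 14. A ring of 8 sites has no geometric frustration, yet it shows exponent 3 in every cavity when $k=\pi/4$ or $3\pi/4$.

**The trimer.** For $N=3$, Eq. (3) gives $w_3=P_0e/2$ and

$$
C=\tfrac38+\tfrac14(\tilde e+2e)\cdot P_0e .\tag{11}
$$

For $\eta=1$ this is $3(G_0+G_c)/[8(G_0-G_c)]$, where $G_0$ is the threshold of the uniform mode. The stable pattern is $(2,-1,-1)$ to leading order, and

$$
\mathfrak n_{\rm single}\simeq\frac{G_c}{24\,\Omega_k\,\delta},\qquad
\mathfrak n_{\rm pair}\simeq\frac{G_c}{16\,\Omega_k\,\delta^2}\,\frac{G_0-G_c}{G_0+G_c}.
$$

The text of Ref. [8] assigns the two exponents to the cavities the other way round. Our assignment is forced by reflection symmetry, and it matches the pattern $(1,2,2)$ reported for the Rabi trimer [9].

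**Dark cavities.** If $C<0$, exactly $2N/q$ cavities lie on nodes of the pattern, and their mean fields vanish by symmetry. Appendix C shows that this occurs in the trimer for $J<0$ and small $R>0$. The mixed state of Ref. [8] then emerges continuously from the normal state, with exponent 2 in all three cavities.

### C. Case II: nonzero flux

**Theorem 3.** *Let $\kappa>0$ and $0<2|J\sin\varphi|<\omega_a$, and assume (H). The bifurcation at $G_c$ is a supercritical Hopf bifurcation. It creates the stable traveling wave*

$$
v_n(t)=2\sqrt{\delta/b}\;v_c\cos(kn+\nu t)+O(\delta^{3/2}),\qquad
b=\frac{3+\nu_k^2/\omega_a^2}{2(1-\nu_k^2/\omega_a^2)^2},\tag{12}
$$

*with $\nu=\nu_k+O(\delta^2)$. Here $v_c$ is the real null vector of $\Omega_k+\kappa\sigma-G_*(\Omega_k)E^2$ with $|Ev_c|=1$. Below threshold, $\mathfrak n_n$ diverges as $|\delta|^{-1}$ in every cavity.*

The flux need not be small in this theorem. The next result connects it to Case I. We measure $\delta$ from the flux-dependent threshold in Eq. (8), and evaluate all constants at $\varphi=0$.

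**Theorem 4.** *Assume the hypotheses of Theorem 2 at $\varphi=0$. There is a curve*

$$
\varphi_c(\delta)=\frac{G_cR\,|C|}{4\kappa|J\sin k|}\Big(\frac{2\delta}{3}\Big)^{q/2-1}\big[1+O(\delta)\big]\tag{13}
$$

*such that the following hold near the normal state for all small $\delta>0$ and small $|\varphi|$.*

*(a) For $|\varphi|<\varphi_c$ there are $q$ stable equilibria and $q$ saddles. The slowest rate of the stable equilibria is $\Gamma_\theta\sqrt{1-\varphi^2/\varphi_c^2}\,[1+O(\delta)]$.*

*(b) At $|\varphi|=\varphi_c$ they merge pairwise in saddle-node bifurcations on an attracting invariant circle. As this point is approached at fixed $\delta$, every $\mathfrak n_n$ diverges as $(\varphi_c-|\varphi|)^{-1/2}$.*

*(c) For $|\varphi|>\varphi_c$ the only attractor is a limit cycle, with period*

$$
T=\frac{\pi M}{|J\sin k|\sqrt{\varphi^2-\varphi_c^2}}\big[1+O(\delta+|\varphi|)\big].
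$$

Both theorems are proved in Appendix F. At fixed small flux, increasing the coupling thus gives the normal state, then a traveling wave, and then static order. The last transition occurs at $\delta\propto|\varphi|^{2/(q-2)}$.

Theorem 4 is local. It does not exclude the coexistence of cycles and equilibria seen farther from this corner of the phase diagram [8]. A related passage from frustrated states to chiral motion was found for three nonreciprocally coupled spins [13].

## V. Conclusions and Outlook

The two critical scalings of the open trimer are the case $q=6$ of a general law. The anomalous exponent is $q/2-1$, so it is set by the commensurability of the critical momentum, which photon loss can tune. One coefficient, $C$, fixes the stable pattern, the amplitude of the anomalous fluctuations and the flux needed to unlock the pattern. Its positivity also settles the gap exponents of the closed ring.

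All statements hold at fixed $N$, in the limit $N_a\to\infty$, and sufficiently close to threshold. We have not treated multicritical points or the isolated zeros of $C$. At finite $N_a$, requiring small phase fluctuations suggests the condition $N_a\delta^{q/2}\gg1$. This is an estimate only, and the crossover remains to be studied.

## Appendix A: Stability of the Normal State

Consider a perturbation proportional to $e^{ipn+\mu t}$. Write $\omega=\Omega_p$, $\varepsilon=\varepsilon_p$ and $\chi=\omega_a^2/(\mu^2+\omega_a^2)$. The linearized spin equation gives

$$
s=\chi(1-\mu\sigma/\omega_a)Ev .
$$

With $\tilde G=G\chi$ and $E\sigma E=\eta_+\eta_-\sigma$, the cavity equation becomes

$$
\big[\omega-\tilde GE^2+(\kappa-i\varepsilon+\mu M(\tilde G))\sigma\big]v=0 .
$$

Its determinant is

$$
\Delta=\big(\kappa-i\varepsilon+\mu M(\tilde G)\big)^2+(\omega-\tilde G\eta_+^2)(\omega-\tilde G\eta_-^2).\tag{A1}
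$$

With $\beta=G\eta_+\eta_-\omega_a$, the characteristic polynomial is

$$
(\mu^2+\omega_a^2)\Delta=(\mu^2+\omega_a^2)\big[(\mu+\kappa-i\varepsilon)^2+\omega^2\big]+2\beta\mu(\mu+\kappa-i\varepsilon)+\beta^2-G\omega\omega_a^2(\eta_+^2+\eta_-^2).
$$

**Imaginary roots.** At $\mu=\pm i\omega_a$ the imaginary part of this polynomial is $\pm2\beta\kappa\omega_a$. If $\beta=0$, its real part is negative. So $\pm i\omega_a$ is never a root for $G>0$.

For any other $\mu=i\nu$, we have $\mathrm{Im}\,\Delta=2\kappa(\nu M(\tilde G)-\varepsilon)$. Thus $\Delta=0$ exactly when $\nu=\varepsilon/M(\tilde G)$ and $d(\omega,\tilde G)=0$. The lower root of $d$ gives Eq. (8), and the upper root gives a larger $G$.

**Stability.** For $\varepsilon=0$ the polynomial is $\mu^4+a_1\mu^3+a_2\mu^2+a_3\mu+a_4$, with

$$
a_1=2\kappa,\quad a_2=\omega_a^2+\kappa^2+\omega^2+2\beta,\quad a_3=2\kappa(\omega_a^2+\beta),\quad a_4=\omega_a^2\,d(\omega,G).
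$$

These satisfy

$$
a_1a_2a_3-a_3^2-a_1^2a_4=4\kappa^2\big[\beta(\omega_a^2+\kappa^2+\omega^2)+G\omega\omega_a^2(\eta_+^2+\eta_-^2)\big]>0 .
$$

The Routh–Hurwitz criterion therefore gives stability for $0<G<G_*(\omega)$.

Now fix $G<G_p$ and increase $|\varepsilon|$ from zero to its actual value. The threshold in Eq. (8) decreases with $|\varepsilon|$, so no root crosses the imaginary axis. This proves Proposition 1.

**Transversality.** At the critical root, $\partial_\mu\Delta=2\kappa M$ at fixed $\tilde G$. Also,

$$
-\tilde G\,\partial_{\tilde G}\Delta=W:=G_*(\Omega_k)\big(R-2i\kappa\nu_k\eta_+\eta_-/\omega_a\big).
$$

Since $d\tilde G/\tilde G=d\delta-2i\nu_k\,d\mu/(\omega_a^2-\nu_k^2)$, we obtain

$$
\gamma_1:=\frac{d\mu}{d\delta}=\Big[\frac{2\kappa M}{W}+\frac{2i\nu_k}{\omega_a^2-\nu_k^2}\Big]^{-1}.\tag{A2}
$$

The bracket has positive real part because $R>0$. The root is therefore simple, and $\mathrm{Re}\,\gamma_1>0$. By continuity from $G<G_c$, all noncritical roots lie in the open left half-plane. At $\varphi=0$, $\gamma_1=\gamma_0$.

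**Critical vectors at $\varphi=0$.** Put

$$
\tau=\frac{G_c\eta_+^2-\Omega_k}{\kappa}=\frac{\kappa}{\Omega_k-G_c\eta_-^2}.
$$

Then $v_c\propto(1,\tau)$ and $\ell=(1,-\tau)$. Direct substitution gives

$$
\kappa(\tau+\tau^{-1})=\eta G_c,\qquad \eta_+^2-\tau^2\eta_-^2=\tau R/\kappa .\tag{A3}
$$

Hence $\tau>0$, and $t=\tau\eta_-/\eta_+$ lies in $[0,1)$. In terms of $t$,

$$
e=\frac{(1,t)}{\sqrt{1+t^2}},\qquad \tilde e=\frac{\sqrt{1+t^2}}{1-t^2}\,(1,-t).\tag{A4}
$$

## Appendix B: The Amplitude Equation

We use the center manifold theorem with parameters and symmetry [14]. Suppose a smooth flow has two eigenvalues on the imaginary axis and all others in the open left half-plane. Then it has a locally attracting two-dimensional invariant manifold of any prescribed finite smoothness. This manifold inherits the symmetries and contains all solutions that remain near the equilibrium for all times.

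**Symmetry.** Translation and parity act as $z\mapsto e^{ik}z$ and $z\mapsto-z$. Together they generate the rotations by multiples of $2\pi/q$. The map $z\mapsto\bar z$ is realized by $n\mapsto-n$ in the open ring. In the closed ring it is realized by $v_n\mapsto\mathrm{diag}(1,-1)v_{-n}$.

The Taylor series of $\dot z$ therefore has real coefficients, and contains only monomials $z^j\bar z^l$ with $j-l\equiv1\pmod q$. The first one that depends on the phase is $c\,\bar z^{q-1}$. Moreover, $\dot\theta$ is odd and $2\pi/q$-periodic in $\theta$, so it is divisible by $\sin q\theta$. This gives the form of Eq. (5), and it remains to find the coefficients.

**Cubic term of the open ring.** We compute this for any flux. The vector field is odd, and its only cubic term is $\frac12\omega_a\sigma|s_n|^2Ev_n$ in the spin equation. The critical spin vector is $s_c=\chi(1-i\nu_k\sigma/\omega_a)e$. The coefficient of $|z|^2z\,e^{ikn}$ in $\frac12|s_n|^2Ev_n$ is thus

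$$
\tfrac12\big(2|s_c|^2+s_c\cdot s_c\big)e=\tfrac12\chi^2\big(3+\nu_k^2/\omega_a^2\big)e=be .
$$

This term acts on the critical mode like the replacement $Ev\to(1-b|z|^2)Ev$ in the linear spin equation. After rescaling $s$, that replacement is $G\to G(1-b|z|^2)$. Its projection on the critical mode is consequently $-\gamma_1b|z|^2z$. At $\varphi=0$, $b=3/2$.

**Anisotropy of the open ring.** Set $\delta=\varphi=0$. In the Taylor expansion of the center manifold, treat $z$ and $\bar z$ as independent and put $\bar z=0$. By symmetry only odd powers $z^m$ occur, each multiplied by $e^{imkn}$.

At $\bar z=0$ we have $\dot z=O(z^{q+1})$ and $\dot{\bar z}=cz^{q-1}+O(z^{q+1})$. Invariance of the manifold then gives

$$
(\dot v_n,\dot s_n)=cz^{q-1}(v_c,e)\,e^{-ikn}+O(z^{q+1}).
$$

Put $u=Ev$ and $f(u)=u/\sqrt{1+u\cdot u}$, evaluated at each site. The spin equation yields

$$
s=f(u)-\frac{c}{\omega_a}z^{q-1}e^{-ikn}\,\sigma e+O(z^{q+1}).
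$$

The cavity equation becomes

$$
(\Omega+\kappa\sigma-G_cE^2)v-G_cE[f(u)-u]=-cMz^{q-1}e^{-ikn}\,\sigma v_c+O(z^{q+1}).\tag{B1}
$$

For $3\le m\le q-3$, the coefficients of $\xi^m$, with $\xi=ze^{ikn}$, obey $u_m=P_{mk}[f(u)-u]_m$. The substitution $u(\xi)=-iw(i\xi)$ turns this into Eq. (3). It also gives

$$
[f(u)-u]_{q-1}=(-1)^{q/2-1}F_{q-1}.
$$

At order $q-1$ the momentum is $-k$, so multiplying Eq. (B1) by $\ell^T$ removes the unknown $v_{q-1}$. By Eq. (A3), $\ell\cdot E^2v_c/\ell\cdot\sigma v_c=R/2\kappa$. Therefore

$$
c=(-1)^{q/2-1}\gamma_0C .
$$

**Closed ring.** For $\dot v=-\nabla\mathcal E$, the operator $\kappa\sigma$ in Eq. (B1) is replaced by $-\sigma K$. The right-hand side becomes $-cz^{q-1}e^{-ikn}\bar v_c$. Since $L_{-k}=L_k^T$, we have $\ell=v_c$ and $\tilde e=e$.

The same steps give the same formula for $c$, now with $\gamma_0=G_c/|v_c|^2$. Projecting the cubic term $-\frac12(u\cdot u)u$ gives $b=1+\frac12|e\cdot e|^2>0$. This proves Lemma 1. ∎

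## Appendix C: Sign of the Anisotropy

Let $\mathcal K=\{w\in\mathbb R^2:|w_2|\le w_1\}$. For $w,w'\in\mathcal K$, both combinations $w_1w_1'\pm w_2w_2'$ are nonnegative. A matrix preserves $\mathcal K$ if it maps $(1,\pm1)$ to vectors whose components have nonnegative sum and difference.

**Open ring.** For $p\ne\pm k$ we have $d(\Omega_p,G_c)>0$ and

$$
P_p=\frac{G_c}{d(\Omega_p,G_c)}\begin{pmatrix}A&-B\\B&D\end{pmatrix},
$$

where

$$
A=\eta_+^2(\Omega_p-G_c\eta_-^2),\qquad D=\eta_-^2(\Omega_p-G_c\eta_+^2),\qquad B=\kappa\eta_+\eta_- .
$$

The relevant sums and differences are $A+D$ and $A-D\pm2B$. The hypothesis of Lemma 2 is exactly $A-D=\eta\Omega_p\ge2B$. It also makes $G_*(\Omega_p)$ real. Since $G_c\le G_*(\Omega_p)$,

$$
A+D=\Omega_p(\eta_+^2+\eta_-^2)-2G_c\eta_+^2\eta_-^2\ge R(\Omega_p)\ge0 .
$$

Thus $P_p\mathcal K\subset\mathcal K$. By Eq. (A4), $e$ and $\tilde e$ lie in the interior of $\mathcal K$.

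**Closed ring.** Write vectors as $(w_1,iw_2)$. The bilinear product becomes $w_1w_1'-w_2w_2'$, and

$$
L_p\to\begin{pmatrix}\Omega_p-G_c\eta_+^2&\varepsilon_p\\ \varepsilon_p&\Omega_p-G_c\eta_-^2\end{pmatrix}.
$$

This matrix is positive definite for $p\neq\pm k$. Hence $P_p$ is a positive multiple of the positive semidefinite matrix $\begin{pmatrix}A&B'\\B'&D\end{pmatrix}$, with $A,D$ as above and $B'=-\varepsilon_p\eta_+\eta_-$.

The sums and differences are now $A-D=\eta\Omega_p>0$ and $A+D\pm2B'\ge0$. Again $P_p\mathcal K\subset\mathcal K$. The null vector of $L_k$ has squared slope

$$
\frac{\Omega_k-G_c\eta_+^2}{\Omega_k-G_c\eta_-^2}<1,
$$

so $e=\tilde e$ lies in the interior of $\mathcal K$.

**Induction.** All Taylor coefficients of $(1-x)^{-1/2}$ are positive. Each $F_m$ is therefore a positive combination of earlier vectors $w_j$, multiplied by products of factors $w_l\cdot w_{l'}$. By induction these factors are nonnegative, and all $F_m$ and $w_m$ lie in $\mathcal K$.

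Every term in $\tilde e\cdot F_{q-1}$ is then nonnegative. Keeping only the term built from $w_1$ gives the bound in Lemma 2.

**Remaining cases.** Fix $N,k,\eta,\kappa,\Omega_k$, and hence $G_c$, $e$ and $\tilde e$. Then $\Omega_{mk}=\Omega_k+2J(\cos mk-\cos k)$, with $\cos mk\ne\cos k$. Each $P_{mk}$ is a rational function of $J$ that tends to zero as $J\to\infty$. So $C$ is a rational function with a positive limit, and it has finitely many zeros. This proves Lemma 2. ∎

**A case with $C<0$.** Take $N=3$ and $J<0$, so that $\Omega_{p=0}<\Omega_k$. Tune $\kappa$ at fixed $\eta<1$ so that $R\to0^+$. The uniform mode then has no threshold, and $t\to1$. In this limit,

$$
(1,-1)\cdot P_0(1,1)\propto\eta\Omega_{p=0}-2\kappa\eta_+\eta_-<0 ,
$$

with a positive factor of proportionality. The prefactor of $\tilde e$ in Eq. (A4) diverges, so Eq. (11) gives $C\to-\infty$.

## Appendix D: Proof of Theorem 1

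The operator $\Omega-\sigma K$ is positive definite, so $\mathcal E$ is coercive. At $G_c$ its Hessian at zero is positive semidefinite. Since $\sqrt{1+x}<1+x/2$ for $x>0$, zero is then the unique global minimum. Global minimizers therefore tend to zero as $\delta\to0^+$.

By Lemmas 1 and 2, the small critical points are the origin, $q$ saddles and $q$ equivalent minima. At the minima, the Hessian has two soft eigenvalues, $\asymp\delta$ and $\asymp\delta^{q/2-1}$.

The energy before the spins are eliminated is

$$
\mathcal H=\tfrac12v\cdot(\Omega-\sigma K)v-G\sum_n\Big[s_n\cdot Ev_n+\sqrt{1-|s_n|^2}\Big].
$$

The spin block of its Hessian is uniformly positive, and the Schur complement is the Hessian of $\mathcal E$. The soft eigenvalues of the two Hessians thus have the same orders.

At a minimum, the Jacobian of Eq. (1) is $\Pi\,\mathcal H''$. Here $\Pi$ is block diagonal, with blocks $\sigma$ and $(\omega_a/G)\sqrt{1-|s_n|^2}\,\sigma$. The eigenvalues of the Jacobian are $\pm i\epsilon_j$.

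(a) Here $k=\pi-\pi/N$ and $q=2N$. Complex conjugation of the fields is a symmetry that fixes $z$, so the minima have real fields. The Hessian $\mathcal H''$ splits into a block for the first components of $(v,s)$ and a block for the second components.

The second block is uniformly positive, because $\Omega_p>G_c\eta_-^2$. By the min–max principle, the $\epsilon_j^2$ are comparable to the eigenvalues of the first block. The two soft ones are $\asymp\delta^{N-1}$ and $\asymp\delta$.

(b) At threshold, Eq. (A1) with $\kappa=0$ gives $\partial_\mu\Delta|_{\mu=0}=-2i\varepsilon_kM(G_c)\ne0$. Zero is thus a simple root in each of the sectors $\pm k$, and exactly one $\epsilon_j$ vanishes. Finally,

$$
\prod_j\epsilon_j^2=\det\Pi\,\det\mathcal H''\asymp\delta^{q/2},
$$

so $\epsilon_1\asymp\delta^{q/4}$. ∎

## Appendix E: Proof of Theorem 2

By Eq. (5), nonzero equilibria satisfy $\sin q\theta=0$ and $r^2=\frac23\delta\,[1+O(\delta)]$. Each lies on a reflection axis, so the reduced Jacobian is diagonal in $(r,\theta)$. Its eigenvalues give the stability criterion and Eq. (9).

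At threshold, the right null vectors of the full Jacobian are $\psi_n(v_c,Ev_c)$. Here $\psi_n=\sqrt{2/N}\cos(kn+\theta)$ for the radial mode and $\psi_n=\sqrt{2/N}\sin(kn+\theta)$ for the angular mode.

For the linearized Eq. (1) in the critical sector,

$$
\frac{d}{dt}\Big[\sigma v+\frac{G_c}{\omega_a}E\sigma s\Big]=-L_kv .
$$

Multiplying by $\ell^T$ gives the left null vectors. If $v_c$ is rescaled to $(1,\tau)$, the normalized left vectors have cavity part $\psi_n(\tau,1)/(2\tau M)$.

The Jacobian is even in the displacement from the normal state, so it changes by $O(\delta)$ above threshold. The two slow eigenvectors have opposite parity under the reflection that fixes the equilibrium. Each therefore differs from its threshold value by $O(\delta)$.

Insert the spectral decomposition into Eq. (2). Terms containing a fast mode are $O(1)$. The cross term between the two slow modes vanishes by reflection symmetry. A slow mode with rate $\Gamma$ contributes to $\mathfrak n_n$, at leading order,

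$$
\frac12\psi_n^2(1+\tau^2)\cdot\frac{\kappa(1+\tau^2)}{4\tau^2M^2}\cdot\frac1{2\Gamma}=\frac{\mathcal A\,\psi_n^2}{2\Gamma},
$$

where we used Eq. (A3).

If $\sin(kn+\theta)\neq0$, the angular mode dominates, since $\Gamma_\theta/\Gamma_r=O(\delta)$. If $\sin(kn+\theta)=0$, reflection about site $n$ fixes the equilibrium. The angular eigenvector is odd under it and vanishes exactly at that site, so only the radial mode contributes to the divergence. This proves Eq. (10). Below threshold, both rates equal $\gamma_0|\delta|$ to leading order, and the two contributions add.

Finally, $kn$ modulo $\pi$ takes each multiple of $2\pi/q$ exactly $2N/q$ times. The equation $\cos(kn+\theta)=0$ therefore has solutions precisely when $\cos q\theta=(-1)^{q/2}$. For the stable states this means $C<0$. At such a site, reflection combined with parity fixes the state and forces $v_n=0$. ∎

## Appendix F: Proofs of Theorems 3 and 4

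**Theorem 3.** By Appendices A and B, the Hopf normal form is

$$
\dot z=i\nu_kz+\gamma_1(\delta-b|z|^2)z+O\big(|z|(\delta^2+|z|^4)\big).
$$

Since $\mathrm{Re}\,\gamma_1>0$ and $b>0$, a unique small stable cycle exists for $\delta>0$. It has $|z|^2=\delta/b+O(\delta^2)$ and frequency $\nu_k+O(\delta^2)$.

The left and right critical eigenvectors both have nonzero cavity parts, since otherwise the eigenvalue would be $\pm i\omega_a$. They are plane waves. Equation (2) then gives a divergence proportional to $1/(\mathrm{Re}\,\gamma_1|\delta|)$ at every site. ∎

**Theorem 4.** Include $\varphi$ as a parameter of the center manifold. Translation and parity remain symmetries, while reflection sends $\varphi$ to $-\varphi$. We may thus take $\varphi\ge0$, and choose the sign of $k$ so that $\nu'=2J\sin k/M>0$.

Let $\vartheta$ be the angle measured from a stable direction of Theorem 2. Equations (5) and (8) give

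$$
\dot r=\gamma_0r\Big[\delta-\tfrac32r^2+O\big((\delta+r^2)(\delta+r^2+\varphi)\big)\Big],
$$

$$
\dot\vartheta=\nu'\varphi\,[1+O(\delta+r^2+\varphi)]-\gamma_0|C|r^{q-2}\sin q\vartheta\,[1+O(\delta+r^2)].
$$

Put

$$
r=\varrho\sqrt{2\delta/3},\qquad \Lambda=\gamma_0|C|(2\delta/3)^{q/2-1},\qquad h=\nu'\varphi/\Lambda .
$$

The radial equation drives every nearby orbit with $r>0$ into an annulus $|\varrho-1|=O(\delta+\varphi)$.

*The range $h\le3$.* In the time variable $\delta\cdot t$, the system is an $O(\delta)$ perturbation, with derivatives, of $\varrho'=\gamma_0\varrho(1-\varrho^2)$, $\vartheta'=0$. This step uses $q\ge6$.

A compact normally attracting manifold of equilibria persists under such a perturbation, with any prescribed finite smoothness [15]. There is thus an attracting invariant circle $\varrho=1+O(\delta)$. On it,

$$
\dot\vartheta=\Lambda\,\Phi(\vartheta,h),\qquad \Phi=h-\sin q\vartheta+O(\delta).
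$$

The remainder is $2\pi/q$-periodic and is $O(\delta)$ in $C^3$. This is a perturbed Adler equation [16].

The function $\Phi$ has one nondegenerate minimum per period, and $\partial_h\Phi=1+O(\delta)$. The minimum vanishes at a unique value $h_c=1+O(\delta)$, at the angle $\vartheta_c=\pi/2q+O(\delta)$. This gives Eq. (13), the count of equilibria and the saddle-node bifurcations.

Comparing at the double zero, we have uniformly

$$
\Phi=(h-h_c)[1+O(\delta)]+\big[1-\cos q(\vartheta-\vartheta_c)\big][1+O(\delta)].
$$

For $h<h_c$, the slope at the stable zeros is $-q\sqrt{1-h^2/h_c^2}\,[1+O(\delta)]$. For $h>h_c$ both terms are nonnegative, and $\oint d\vartheta/(\Lambda\Phi)$ gives the stated period.

At the saddle-node, the cavity part of the soft right eigenvector is proportional to $\sin(kn+\theta)+O(\delta)$. It is nonzero at every site, because $\theta$ lies midway between two reflection axes up to $O(\delta)$. The left eigenvector also has a nonzero cavity part, because the spin block has its eigenvalues near $\pm i\omega_a$. Equation (2) therefore makes $\mathfrak n_n$ diverge as the inverse of the slow rate.

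*The range $h\ge2$.* Here $\dot\vartheta>0$ throughout the annulus, so the Poincaré–Bendixson theorem gives a cycle around the origin. The angle-dependent terms of the reduced flow have size $O(r^{q-2})$. The divergence in the annulus is therefore $-2\gamma_0\delta\,[1+o(1)]<0$, which makes the cycle unique and attracting. Integrating $d\vartheta/\dot\vartheta$ gives the stated period. ∎
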